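\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{known}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fsf}{\mathfrak{sf}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}
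\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\Spec}{Spec}

\title[The residue isomorphism for Anderson modules]{The residue isomorphism for Anderson modules:\\ exact poles, a converse, and algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gazda and Maurischat proved that the residue at the characteristic point identifies the special functions of an Anderson $A$-module, twisted by differentials, with its period lattice. We strengthen this in three ways, for every coefficient ring $A$. First, we compute the exact divisor of every special function, which answers their question on the filtration by pole order. Second, we prove a converse: every finitely generated discrete submodule is the module of residues of some uniformizable Anderson module. In particular the lattice map for uniformizable $t$-motives is surjective, as asked by Grishkov and Logachev. Third, over $\overline K$ the pole filtration is cut out by Anderson submodules. For this we remove the regularity hypothesis from Yu's sub-$t$-module theorem.
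\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $X$ be a smooth, projective, geometrically irreducible curve over $\F=\F_q$, with function field $K$ and a closed point $\infty$. Put $A=\cO(X\setminus\infty)$ and $\Omega=\Omega^1_{A/\F}$. Let $C=\mathbb C_\infty$ be a completed algebraic closure of $K_\infty$, and let $k\subset C$ be the algebraic closure of $K$. Write $\ell:A\to C$ for the inclusion, $A_C=A\otimes_\F C$, and $\fj=\ker(A_C\to C)$.

Let $\fX$ be the rigid analytic curve attached to $\Spec A_C$. It contains the affinoid $\fD=\operatorname{Sp}\T$, where $\T=A\hat\otimes C$. The points of $\fX$ are the $\F$-algebra maps $x:A\to C$, and we put $x^{(i)}(a)=x(a)^{q^i}$ for $i\in\mathbb Z$. The $q$-Frobenius of $C$ induces the twist $\tau f=f^{(1)}$ of functions and differential forms. It fixes $A$ and $\Omega$, and $\ord_{x^{(1)}}f^{(1)}=\ord_xf$. Let $\xi$ be the point $\ell$, and put $\xi_i=\xi^{(i)}$ and $J=\sum_{i\ge0}\xi_i$.

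An \emph{Anderson module} $E$ of dimension $d$ is given, in coordinates, by an $\F$-algebra map $\phi:A\to\Mat_d(C[\tau])$ such that every $\partial\phi_a-\ell(a)$ is nilpotent. Here $\partial$ denotes the constant term. Thus $\Lie E=C^d$ is an $A_C$-module killed by $\fj^d$. We write $\Lambda_E=\ker\exp_E$ for the period lattice and $M(E)=\Hom_\F(E,\mathbb G_a)$ for the motive. One calls $E$ \emph{uniformizable} if $\exp_E$ is surjective, and \emph{abelian} if $M(E)$ is finitely generated over $A_C$. An \emph{Anderson submodule} is a smooth connected $A$-stable closed subgroup. We call $E$ \emph{simple} if its only Anderson submodules are $0$ and $E$.

The module of \emph{special functions} is
\[
\fsf(E)=\{\omega\in\T^d:\phi_a\omega=a\omega\text{ for all }a\in A\}.
\]
Since $\Omega$ is invertible,
\begin{equation}\label{eq:S}
\begin{split}
\cS(E):=\Omega\otimes_A\fsf(E)&=\{\omega\in(\Omega\otimes_A\T)^d:\phi_a\omega=a\omega\text{ for all }a\}\\
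&=\Hom_{A_C[\tau]}(M(E),\Omega\otimes_A\T),
\end{split}
\end{equation}
where $\omega$ corresponds to $m\mapsto m(\omega)$.

\subsection{What was known}

\begin{known}[Gazda--Maurischat {\cite[Theorems 1.4 and 1.5]{GM24}}]
Every special function extends meromorphically to $\fX$, with poles bounded by $dJ$. The residue at $\xi$, taken coordinatewise, does not depend on the coordinates and is an isomorphism of $A$-modules $\res_\xi:\cS(E)\to\Lambda_E$.
\end{known}

We call this the \emph{residue theorem}, and write $\omega_\lambda\in\cS(E)$ for the element with residue $\lambda$. Let $\Fil_n\fsf(E)$ consist of the special functions with poles bounded by $nJ$. Gazda and Maurischat ask which filtration of $\Lambda_E$ corresponds to $\Fil_\bullet$.

The case $A=\F[t]$ of the residue theorem is due to Maurischat \cite{Mau18}. In that case the polar parts can be read from partial fraction expansions of Anderson generating functions \cite{EP,NP}. The theory has since been extended in several directions. Ferraro \cite{Fer} constructed universal Anderson eigenvectors, and proved an invertibility theorem for Drinfeld modules of rank one. Maurischat \cite{Mau24} proved comparison isomorphisms for non-abelian modules. Gazda \cite{Gaz} extended the residue description from periods to logarithms, over Banach algebras. To my knowledge, these works neither answer the question nor determine which modules occur as the image of $\res_\xi$.

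The second problem is that of characterizing period lattices. Drinfeld \cite{Dri} solved it for $d=1$. In higher dimension, for $A=\F[t]$ and scalar $\partial\phi_t$, Grishkov and Logachev realized three classes of lattices:
\begin{itemize}
\item those of rank $d+1$ that admit a dual \cite{GL07};
\item those near one particular lattice of rank $2d$ \cite{GL17};
\item a one-parameter family of rank $3$ in dimension $2$ \cite{GL24}.
\end{itemize}
They ask whether every lattice occurs, and leave this as a conjecture even in rank $3$ and dimension $2$ \cite[Introduction, Question 0.2, Remark 4.5]{GL24}.

\subsection{New results}
For $0\ne\omega\in\cS(E)$, define a divisor that does not depend on coordinates by
\[
\ord_x\omega=\inf_{m\in M(E)}\ord_xm(\omega),\qquad
\operatorname{div}\omega=\sum_{x\in\fX}(\ord_x\omega)\,x .
\]
For $0\ne\lambda\in\Lambda_E$ and a maximal ideal $\fp\subset A$, put
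\[
\nu(\lambda)=\min\{n:\fj^n\lambda=0\},\qquad
c_\fp(\lambda)=\max\{n:\lambda\in\fp^n\Lambda_E\}.
\]
Let $[\fp]$ be the sum of the points of $\fX$ above $\fp$. For an $A_C$-module $V$, let $V[\fj^n]$ be the submodule killed by $\fj^n$.

\begin{mainthm}[Exact poles and zeros]\label{A}
For every Anderson module $E$ and every $0\neq\lambda\in\Lambda_E$,
\[
\operatorname{div}\omega_\lambda=\sum_\fp c_\fp(\lambda)[\fp]-\nu(\lambda)J .
\]
In particular, for every $n\ge0$ the residue induces an isomorphism
\[
\Omega\otimes_A\Fil_n\fsf(E)\xrightarrow{\ \sim\ }\Lambda_E\cap(\Lie E)[\fj^n].
\]
\end{mainthm}

For $n=d$ this is the isomorphism of the residue theorem. The cases $n<d$ answer the question of Gazda and Maurischat.

\begin{mainthm}[Converse]\label{B}
Let $V$ be an $A_C$-module of finite dimension over $C$, killed by a power of $\fj$. Let $\Lambda\subset V$ be an $A$-submodule. The following are equivalent.
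\begin{enumerate}
\item There are an Anderson module $E$ and an $A_C$-isomorphism $\Lie E\cong V$ that carries $\res_\xi\cS(E)=\Lambda_E$ onto $\Lambda$.
\item $\Lambda$ is finitely generated and discrete.
\end{enumerate}
In that case $E$ can be chosen uniformizable. If $\Lambda$ also spans $V$ over $C$, then $E$ can be chosen uniformizable and abelian.
\end{mainthm}

So there is no analogue of the Riemann conditions. The lattice map is surjective in every rank and dimension, for every $A$ and every nilpotent part. The module $E$ is in general not unique \cite{GL24}.

\begin{mainthm}[Algebraicity]\label{C}
Let $E$ be any Anderson module defined over $k=\overline K$.
\begin{enumerate}
\item Let $U\subset\Lie E$ be an $A$-submodule with $\exp_E(U)\subset E(k)$. The smallest subspace of $\Lie E$ that is defined over $k$ and contains $U$ is the Lie algebra of an Anderson submodule defined over $k$.
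\item There are Anderson submodules $0=E_0\subset E_1\subset\dots\subset E_d\subset E$, defined over $k$, with $\Fil_n\fsf(E)=\fsf(E_n)$ and $\fj^n\Lie E_n=0$.
\end{enumerate}
In particular, if $E$ is simple, then $\Fil_\bullet$ has at most one jump.
\end{mainthm}

Part (1) is Yu's theorem \cite[Theorem 0.1]{Yu} when $E$ is a \emph{regular} $t$-module, meaning that $E[a]$ is free over $\F[t]/(a)$ of a rank independent of $a\ne0$. The new point in (1) is the removal of this hypothesis. It is a real restriction: for
$\phi_t=\theta\left(\begin{smallmatrix}1+\tau^2&\tau\\ \tau&1\end{smallmatrix}\right)$ with $\theta=\ell(t)$, one has $E[t]=0$ and $\#E[t-1]=q^2$.

Over $C$ the picture is very different. By Theorem \ref{A}, the graded pieces of $\Fil_\bullet$ are torsion-free. This is the only constraint.

\begin{mainthm}[All filtrations occur]\label{D}
Let $0=P_0\subset P_1\subset\dots\subset P_d$ be finitely generated $A$-modules with torsion-free successive quotients and $P_d\neq P_{d-1}$. There is a uniformizable abelian Anderson module $E$ over $C$, of dimension $d$, with $\Fil_\bullet\fsf(E)\cong P_\bullet$. If $P_d/P_{d-1}$ has rank at least $2$, then $E$ can be chosen simple.
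\end{mainthm}

Thus Theorem \ref{C}(2) fails over $C$, already in dimension $2$ and rank $3$.

\subsection{Methods and credit}
Theorem \ref{A} follows by an elementary argument from the residue theorem and the functional equation. Most of the work is in Theorems \ref{B} and \ref{C}.

For Theorem \ref{B} we construct the motive from the polar parts that its special functions must have. The idea of studying uniformizable motives through Frobenius bundles on a punctured disc is Pink's; see \cite{HP,HJ}. We run that construction backwards, and show that discreteness of $\Lambda$ gives the positivity needed to obtain an Anderson module. Pink has also announced unpublished work on uniformization by these methods, which I have not seen.

For Theorem \ref{C} we adapt the auxiliary function argument of Anderson, Brownawell and Papanikolas \cite{ABP}.

\section{Preliminaries}

\subsection{The discs at infinity}\label{discs}
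Let $\delta=\deg\infty$ and $Q=q^\delta$, and let $z\in K$ be a uniformizer at $\infty$. The complement of $\fD$ in $X_C^{\rm rig}$ is the disjoint union of the residue discs $Y_0,\dots,Y_{\delta-1}$ of the geometric points $\infty_j$ above $\infty$. We number them so that $\xi\in Y_0$ and $Y_j^{(1)}=Y_{j+1}$, with indices modulo $\delta$. The function $z$ identifies each $Y_j$ with the open unit disc. Put $Y_j^*=Y_j\setminus\{\infty_j\}$.

The ring $\cO(Y_0^*)$ consists of the Laurent series in $z$ that converge on $0<|z|<1$. The operator $\sigma=\tau^\delta$ raises their coefficients to the power $Q$. Expansion at $\infty_0$ identifies $K_\infty$ with
\[
\F_Q((z))=\cO(Y_0^*)^{\sigma=1}.
\]

Let $V$ be as in Theorem \ref{B}. It is a module over the local ring $\cO_\xi$ of $\fX$, since $\cO_\xi/\fj^n\cO_\xi=A_C/\fj^n$. The inclusion $K_\infty\subset\cO_\xi$ therefore extends the action of $A$ on $V$ to a continuous action of $K_\infty$.

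The next lemma is standard. We include a proof since $E$ need not be abelian.

\begin{lemma}\label{lattice}
\textup{(a)} For every Anderson module $E$, the module $\Lambda_E$ is discrete and finitely generated.

\textup{(b)} A finitely generated $A$-submodule $\Lambda\subset V$ is projective. It is discrete if and only if $K_\infty\otimes_A\Lambda\to V$ is injective.
\end{lemma}

\begin{proof}
Choose a nonconstant $t\in A$ that acts on $V$ as the scalar $\theta=\ell(t)$. For large $n$, the $q^n$-th power of any nonconstant element will do. Fix a norm on $V$.

Suppose that $\Lambda$ is discrete and $\Lambda/t\Lambda$ is finite. Put $\Lambda(T)=\{\lambda\in\Lambda:|\lambda|\le T\}$. Then $\Lambda(T)/t\Lambda(T/|\theta|)$ embeds in $\Lambda/t\Lambda$, and $\Lambda(T)=0$ for small $T$. Hence every $\Lambda(T)$ is finite. Choose $T$ such that $\Lambda(T)$ maps onto $\Lambda/t\Lambda$. Any $\lambda$ with $|\lambda|>T$ can be written as $\mu+t\lambda'$, with $\mu\in\Lambda(T)$ and $|\lambda'|=|\lambda|/|\theta|$. So $\Lambda(T)$ generates $\Lambda$.

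(a) The module $\Lambda_E$ is discrete because $\exp_E$ is an isometry near $0$. The map $\lambda\mapsto\exp_E(\lambda/\theta)$ embeds $\Lambda_E/t\Lambda_E$ in $\ker\phi_t$, which is finite because $\phi_t$ is \'etale. Now apply the previous paragraph.

(b) The module $\Lambda$ is torsion-free, hence projective. It is discrete and cocompact in $K_\infty\otimes_A\Lambda$. If the map to $V$ is injective, it is a topological embedding, so $\Lambda$ is discrete in $V$. Conversely, let $w\neq0$ lie in the kernel. Choose $\lambda_n\in\Lambda$ such that $\lambda_n-t^nw$ is bounded in $K_\infty\otimes_A\Lambda$. The $\lambda_n$ form an infinite bounded subset of $V$. So some $\Lambda(T)$ is infinite, and $\Lambda$ is not discrete.
\end{proof}

\subsection{Subgroups}\label{subgroups}
Over a perfect field $L$, the ring $L[\tau]$ is left and right Euclidean. We use the theory of elementary divisors over such rings \cite[Chapter 3]{Jac}. It shows that finitely generated torsion-free modules are free. It also shows that, for any $L[\tau]$-submodule $M'\subset M(E)$, there are coordinates $x_1,\dots,x_d$ on $E$ such that
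\begin{equation}\label{eq:normal}
M'=\bigoplus_{i\le e}L[\tau]\,p_ix_i,\qquad 0\ne p_i\in L[\tau].
\end{equation}
In particular, an Anderson submodule $H$ is a coordinate subspace in suitable coordinates. Both $H$ and $E/H$ are then Anderson modules, and $\Lie(E/H)=\Lie E/\Lie H$. By functoriality of the exponential, $\Lambda_H=\Lambda_E\cap\Lie H$, and $\Lambda_E$ maps into $\Lambda_{E/H}$.

\section{Proof of Theorem \ref{A}}

Put $\omega=\omega_\lambda$ and $\nu=\nu(\lambda)$. Fix coordinates and write $\phi_a=\partial\phi_a+\sum_{i\ge1}\phi_{a,i}\tau^i$. Since $\fX$ is connected, the functional equation
\begin{equation}\label{eq:fe}
(a-\partial\phi_a)\,\omega=\sum_{i\ge1}\phi_{a,i}\,\omega^{(i)}
\end{equation}
holds on all of $\fX$.

\emph{The point $\xi$.} For $i\geq1$, the vector $\omega$ is regular at $\xi_{-i}$. So the right side of \eqref{eq:fe} is regular at $\xi$, and $\res_\xi(a\omega)=\partial\phi_a\lambda$. By $C$-linearity,
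\[
\res_\xi(f\omega)=f\lambda\qquad(f\in A_C).
\]
A form $\eta$ has a pole of order at most $n$ at $\xi$ if and only if $\res_\xi(f\eta)=0$ for all $f\in\fj^n$. Hence the largest pole order at $\xi$ of a coordinate of $\omega$ is exactly $\nu$.

\emph{The points $\xi_i$ with $i\ge1$.} Take $a$ nonconstant. The function $\det(a-\partial\phi_a)=(a-\ell(a))^d$ does not vanish at $\xi_i$. By \eqref{eq:fe} and induction on $i$, the coordinates of $\omega$ have poles bounded by $\nu J$. The same then holds for their twists, and so for every $m(\omega)$. If $m(\omega)$ has a pole of order $\nu$ at $\xi$, then $(\tau^im)(\omega)$ has one of order $\nu$ at $\xi_i$. Thus $\ord_{\xi_i}\omega=-\nu$ for all $i\ge0$.

\emph{The other points.} Let $x$ lie outside the support of $J$, so that $\ord_x\omega\ge0$. Since $\tau M(E)\subset M(E)$, at every point $y$ we have
\begin{equation}\label{eq:mono}
\ord_{y^{(-1)}}\omega\ge\ord_y\omega .
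\end{equation}

Suppose first that $x:A\to C$ is injective. The points $x^{(-i)}$, $i\ge0$, are distinct. They all lie in the affinoid $\{|a|\le\max(1,|x(a)|)\}$. A nonzero coordinate of $\omega$ has only finitely many zeros there. So \eqref{eq:mono} forces $\ord_x\omega=0$.

Suppose next that $\ker x=\fp\ne0$. The points above $\fp$ form one finite orbit under twisting, contained in $\fD$, and $A_C/\fp A_C$ is reduced. By \eqref{eq:mono}, the order of $\omega$ is constant on this orbit. Hence $\ord_x\omega\ge n$ if and only if $\fp^{-n}\omega\subset(\Omega\otimes_A\T)^d$. The functional equation is $K$-linear, so this is equivalent to $\fp^{-n}\omega\subset\cS(E)$. By the residue theorem, it is equivalent to $\lambda\in\fp^n\Lambda_E$.

This proves the formula for $\operatorname{div}\omega$. Since $\Omega$ is invertible, $\Omega\otimes_A\Fil_n\fsf(E)$ is the set of elements of $\cS(E)$ with poles bounded by $nJ$. The second assertion follows. \qed

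\section{Proof of Theorem \ref{B}}

Lemma \ref{lattice}(a) shows that (1) implies (2). For the converse we use rigid GAGA for projective curves \cite[\S6.3]{Bos} and the following two results.

\begin{known}[Hartl--Pink {\cite[Theorem 11.1]{HP}}]
Let $\cG'$ be a vector bundle on the punctured open unit disc over $C$, with an isomorphism $\sigma^*\cG'\cong\cG'$. Then $\cG'$ is a direct sum of bundles having a global frame $f_1,\dots,f_s$ such that
\begin{equation}\label{eq:cycle}
\sigma f_i=f_{i+1}\quad(i<s),\qquad \sigma f_s=z^{-n}f_1,
\end{equation}
where $n\in\mathbb Z$ and $\gcd(n,s)=1$.
\end{known}

\begin{known}[Anderson {\cite[Theorem 4]{And}, \cite[Theorem 5.9.14]{Gos}}]
An abelian $t$-module $E$ is uniformizable if and only if $\operatorname{rank}_{\F[t]}\Lambda_E=\operatorname{rank}_{C[t]}M(E)$.
\end{known}

Let $\Lambda$ be finitely generated and discrete, of rank $r$, and put $d=\dim_CV$. In Steps 1--5 we assume that $\Lambda$ spans $V$ over $C$.

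\subsection*{Step 1: prescribing the poles}
Let $\cF=\Hom_A(\Lambda,\Omega)\otimes_A\cO_\fX$. A meromorphic section $m$ of $\cF$ is an $A$-linear map from $\Lambda$ to meromorphic differential forms. We extend it linearly to $\Lambda\otimes_A\cO_\fX$. Twisting acts by $(\tau m)(\lambda)=m(\lambda)^{(1)}$. It maps the germs at $x$ bijectively onto the germs at $x^{(1)}$.

The natural map $\pi:\Lambda\otimes_A\cO_\xi\to V$ is surjective. Let $\fq\supset\cF_\xi$ be the module of meromorphic germs $m$ at $\xi$ such that $m(y)$ is regular for all $y\in\ker\pi$. Elementary divisors over the discrete valuation ring $\cO_\xi$ show the following.
\begin{itemize}
\item $\fq$ is free of rank $r$.
\item A meromorphic germ $y$ of $\Lambda\otimes_A\cO_\fX$ lies in $\ker\pi$ if and only if $m(y)$ is regular for all $m\in\fq$.
\item There is an isomorphism of $A_C$-modules
\begin{equation}\label{eq:dual}
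\fq/\cF_\xi\xrightarrow{\ \sim\ }\Hom_C(V,C),\qquad
m\longmapsto\bigl(\pi(y)\mapsto\res_\xi m(y)\bigr).
\end{equation}
\end{itemize}

Let $\cG\supset\cF$ be the sheaf of meromorphic sections whose germ at $\xi_i$ lies in $\tau^i\fq$ for each $i\ge0$, and which are regular elsewhere. Define $\cG'$ on $\bigsqcup_jY_j^*$ in the same way, using all $i\in\mathbb Z$.

We have $|z(\xi_i)|=|z(\xi)|^{q^i}$. So in both definitions each affinoid contains only finitely many modified points, and $\cG$ and $\cG'$ are vector bundles. They agree on the punctured discs $0<|z|\le|z(\xi)|$. Also $\cG=\cF$ on $\fD$. By construction, $\tau\cG'_x=\cG'_{x^{(1)}}$ for all $x$, while
\begin{equation}\label{eq:stalks}
\tau\cG_x=\cG_{x^{(1)}}\quad(x\ne\xi_{-1}),\qquad \tau\cG_{\xi_{-1}}=\cF_\xi .
\end{equation}

\subsection*{Step 2: discreteness gives positivity}
By the Hartl--Pink theorem, $\cG'|_{Y_0^*}$ has a frame $e_1,\dots,e_r$ that is a union of cycles \eqref{eq:cycle}. We claim that $n>0$ in every cycle.

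Fix a cycle $f_1,\dots,f_s$. Let $y\neq0$ be the meromorphic section of $\Lambda\otimes_A\cO$ over $Y_0^*$ that satisfies $f_1(y)=dz$ and is killed by all other frame vectors. Since $\cG'\supset\cF$, we have $y\in\Lambda\otimes_A\cO(Y_0^*)$. Since $\cG'_\xi=\fq$, we have $\pi(y)=0$. Twisting respects the pairing and fixes $dz$, so
\[
\sigma^sy=z^ny .
\]
Let $\sum_lc_lz^l$ be a coordinate of $y$ in a $K$-basis of $K\otimes_A\Lambda$. Then $c_{l+n}^{Q^s}=c_l$ for all $l$.

Suppose that $n<0$. If $c_l\neq0$, then $|c_{l+jn}|\to1$ as $j\to+\infty$. But convergence on $Y_0^*$ forces the coefficients to tend to $0$ as the index tends to $-\infty$. So $y=0$, a contradiction.

Suppose that $n=0$. Then $s=1$, so $y\in K_\infty\otimes_A\Lambda$ by \S\ref{discs}. Since $\pi(y)=0$ and $\Lambda$ is discrete, Lemma \ref{lattice}(b) gives $y=0$. This is again a contradiction.

The claim follows. Consequently there are a positive multiple $\mu$ of $\delta$ and integers $n_i>0$ such that
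\begin{equation}\label{eq:positive}
\tau^\mu e_i=z^{-n_i}e_i\qquad(1\le i\le r).
\end{equation}

\subsection*{Step 3: algebraization}
For $0\le j<\delta$, the sections $\tau^je_1,\dots,\tau^je_r$ form a frame of $\cG'$ on $Y_j^*$. They are therefore a frame of $\cG$ on $0<|z|\le|z(\xi)|$. Glue $\cG$ to the free sheaves with these bases on the closed discs $|z|\le|z(\xi)|$. This gives a vector bundle $\overline\cG$ on $X_C^{\rm rig}$, which is algebraic by GAGA. Put
\[
M=H^0(\Spec A_C,\overline\cG).
\]
This is a projective $A_C$-module of rank $r$, and $M\otimes_{A_C}\cO_\fX=\cG$. By GAGA, $M$ consists of the global sections $m$ of $\cG$ such that, near each $\infty_j$,
\begin{equation}\label{eq:moderate}
m=\sum_ig_{ij}\,\tau^je_i\quad\text{with every $g_{ij}$ meromorphic at $\infty_j$}.
\end{equation}

In these frames, the matrices of $\tau$ lie in $\GL_r(\F[z,z^{-1}])$. Hence $\tau$ and $\tau^{-1}$ both preserve condition \eqref{eq:moderate}. By \eqref{eq:stalks}, the module $M$ is stable under $\tau$, and $\tau M$ is the kernel of $M\to\fq/\cF_\xi$. This map is onto, because $M\otimes_{A_C}\cO_\xi=\fq$ and the target is killed by a power of $\fj$. So \eqref{eq:dual} gives
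\begin{equation}\label{eq:coker}
M/\tau M\cong\Hom_C(V,C).
\end{equation}

\subsection*{Step 4: $M$ is free of rank $d$ over $C[\tau]$}
Let $M_l\subset M$ be defined by the conditions $\ord_{\infty_j}g_{ij}\ge-ln_i$ for all $i,j$. It is the space of global sections of a vector bundle on $X_C$, so it has finite dimension. We also have $M=\bigcup_lM_l$ and $\dim M_{l+1}/M_l\le\delta\sum_in_i$.

By \eqref{eq:positive}, an element $m\in M$ lies in $M_l$ if and only if $\tau^\mu m$ lies in $M_{l+1}$. Hence $\tau^\mu$ induces injective semilinear maps
\[
M_l/M_{l-1}\longrightarrow M_{l+1}/M_l .
\]
Since $C$ is perfect, the dimensions of these quotients are nondecreasing. They are bounded, so the maps are bijective for large $l$. Thus $M$ is finitely generated over $C[\tau]$.

The $C[\tau]$-torsion submodule of $M$ has finite dimension over $C$ and is stable under $A$. It is zero, because $M$ has no $A_C$-torsion. So $M$ is free over $C[\tau]$, and its rank is $d$ by \eqref{eq:coker}.

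Write a basis as a column $\mathbf x$, and define $\phi_a\in\Mat_d(C[\tau])$ by $a\mathbf x=\phi_a\mathbf x$. This gives an $A$-module scheme $E$ with $M(E)=M$. By \eqref{eq:coker}, $\Lie E=\Hom_C(M/\tau M,C)=V$. So $E$ is an abelian Anderson module.

\subsection*{Step 5: the periods of $E$}
We have $M\otimes_{A_C}\T=\cF(\fD)$. So the $A_C$-linear maps $M\to\Omega\otimes_A\T$ are exactly the evaluations $m\mapsto m(y)$ with $y\in\Lambda\otimes_A\T$.

Now $m(y)^{(1)}=(\tau m)(y^{(1)})$, and $\tau M$ generates $\cF(\fD)$ because $\xi\notin\fD$. So evaluation at $y$ commutes with $\tau$ if and only if $y^{(1)}=y$. Since $\T^{\tau=1}=A$, this means $y\in\Lambda$. By \eqref{eq:S}, the module $\cS(E)$ consists of the maps $m\mapsto m(\lambda)$ with $\lambda\in\Lambda$.

The residue of such a map is the linear form $m\mapsto\res_\xi m(\lambda)$ on $M/\tau M$. By \eqref{eq:dual}, this is the element $\lambda\in V$. The residue theorem therefore gives $\Lambda_E=\Lambda$.

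Finally, restrict the coefficients to $\F[t]$ for a nonconstant $t\in A$. Both ranks in Anderson's theorem equal $r\,[K:\F(t)]$. So $E$ is uniformizable.

\subsection*{Step 6: lattices that do not span}
Let $V'$ be the $C$-span of $\Lambda$, and put $V''=V/V'$. These are $A_C$-modules; call their dimensions $d'$ and $d''$. Let $(E',\phi')$ be the module constructed above for $(V',\Lambda)$. In a suitable basis, $a\in A$ acts on $V$ by
\[
\begin{pmatrix}\partial\phi'_a&c(a)\\0&\phi''_a\end{pmatrix}.
\]
The constant matrices $\phi''_a$ define an Anderson module $E''$ whose exponential is the identity.

Make $\Mat_{d'\times d''}(C[\tau])$ an $A$-bimodule through $\phi'$ on the left and $\phi''$ on the right. The map $\partial$ onto $\Mat_{d'\times d''}(C)$ is a surjection of bimodules, and $c$ is an $\F$-linear derivation into its target. Derivations into a bimodule correspond to $A\otimes_\F A$-linear maps from $I=\ker(A\otimes_\F A\to A)$ to that bimodule. The ideal $I$ defines a divisor on a smooth affine surface, so it is projective. Hence $c$ lifts to a derivation $\tilde c$ with values in $\Mat_{d'\times d''}(C[\tau])$.

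The matrices $\left(\begin{smallmatrix}\phi'_a&\tilde c(a)\\0&\phi''_a\end{smallmatrix}\right)$ define an extension $0\to E'\to E\to E''\to0$ with $\Lie E=V$. The map $\exp_{E'}$ is onto with kernel $\Lambda$, and $\exp_{E''}$ is bijective. By the snake lemma, $\exp_E$ is onto with kernel $\Lambda$. \qed

\section{Proof of Theorem \ref{C}}

Fix a nonconstant $t\in A$. Put $\theta=\ell(t)$ and $\theta_i=\theta^{q^{-i}}$. In this section we work with power series in $t$, and twisting acts on their coefficients.

Let $\cH$ be the ring of series that converge on $|t|\le|\theta|$. It is stable under $\tau$. Write $\|\sum c_nt^n\|_\varrho=\max_n|c_n|\varrho^n$. Let $\Sigma\subset k[t]$ be the set of polynomials that vanish at no $\theta_i$ with $i\ge0$, and put $R=\Sigma^{-1}k[t]$. Note that $\Sigma^{(1)}\subset\Sigma$.

\subsection{A linear independence criterion}
The criteria of \cite{ABP,Cha} assume that the inverse twist acts by a polynomial matrix. For arbitrary Anderson modules we need rational matrices, so we give a full proof. It follows the method of \cite{ABP}.

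\begin{proposition}\label{ABP}
Let $\Psi\in\Mat_{r\times s}(\cH)$ satisfy $\Psi^{(1)}=B\Psi$ with $B\in\GL_r(R)$. If the rows of $\Psi$ are linearly independent over $k(t)$, then the rows of $\Psi(\theta)$ are linearly independent over $k$.
\end{proposition}

\begin{proof}
Suppose that $\rho_0\Psi(\theta)=0$ for a nonzero row $\rho_0\in k^r$. Write $B^{-1}=b^{-1}G$ with $b\in\Sigma$ and $G\in\Mat_r(k[t])$. Each $G(\theta_i)$ is invertible. Define nonzero rows by $\rho_{i+1}=(\rho_iG(\theta_i))^{(-1)}$. We have $b\Psi=G\Psi^{(1)}$ and $\Psi^{(1)}(\theta_i)=\Psi(\theta_{i+1})^{(1)}$. By induction,
\begin{equation}\label{eq:relations}
\rho_i\Psi(\theta_i)=0\qquad(i\ge0).
\end{equation}
Put $B_0=1$ and $B_j=B^{(j-1)}\cdots B^{(1)}B$, so that $\Psi^{(j)}=B_j\Psi$. Choose $0\ne\beta\in k[t]$ such that $\beta B_0,\dots,\beta B_r$ have polynomial entries.

\emph{Sizes.} Choose a global field $F\subset k$ and a finite set $S$ of places of $F$ such that $\theta$, the entries of $\rho_0$, and the coefficients of $G$ and of $\beta B_0,\dots,\beta B_r$ all lie in the ring $\fo_S$ of $S$-integers. Since $|\theta|>1$, the set $S$ contains the place induced by $C$. Normalize the absolute values so that the product formula holds and this place gives $|\cdot|$.

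Put $\fo=\bigcup_e\fo_S^{1/q^e}$ and $\size(x)=\max_{v\in S}|x|_v$. The size of a polynomial or matrix is the largest size of its coefficients. Size is ultrametric and submultiplicative. For $c>1$, the product formula gives
\begin{equation}\label{eq:liouville}
0\ne x\in\fo,\quad\size(x)\le c\quad\Longrightarrow\quad c^{-\#S}\le|x|\le c .
\end{equation}
The rows $\rho_i$ lie in $\fo^r$, and $\size(\rho_{i+1})\le(c_0\size(\rho_i))^{1/q}$ for a constant $c_0$. So their sizes are bounded.

\emph{Siegel's lemma.} Consider $n_1$ homogeneous linear equations in $n_2>n_1$ unknowns, with coefficients in $\fo$ of size at most $c$, where $c>1$. Suppose that $n_1\le\kappa(n_2-n_1)$. We claim that there is a nonzero solution in $\fo$ of size at most $c^{\kappa+1}$.

By Riemann--Roch there is $\gamma>0$ such that, for $T\geq1$, the number of elements of $\fo_S$ of size at most $T$ is $T^\gamma$ up to bounded factors. For $\fo_S^{1/q^e}$ this number is therefore $T^{\gamma q^e}$, up to the same factors. Take $T=c^{\kappa+1}$, so that $T^{n_2}>(cT)^{n_1}$. For large $e$, the coefficients lie in $\fo_S^{1/q^e}$, and two distinct vectors of size at most $T$ over this ring have the same image. Their difference proves the claim.

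\emph{The auxiliary function.} Let $n$ be a large integer. All bounds below are independent of $n$. We look for a row $h\in\fo[t]^r$ with
\[
\deg h<(2r-1)n,\qquad h(\theta_i)\in k\rho_i\quad\text{for }n\le i<(2r+1)n .
\]
There are $r(2r-1)n$ unknowns and $2r(r-1)n$ equations, and the difference is $rn$. The nonzero coefficients of the equations are $\pm\theta_i^{\,l}$ times entries of $\rho_i$. Since $l/q^i\le2r$, their sizes are bounded. Siegel's lemma with $\kappa=2r$ gives a solution $h\ne0$ of bounded size.

The rows of $\Psi$ are independent, so $g=h\psi\ne0$ for some column $\psi$ of $\Psi$. By \eqref{eq:relations}, $g$ vanishes at the $2rn$ chosen points $\theta_i$.

\emph{Upper bound.} Write $g=g_1\prod_i(t-\theta_i)$ with $g_1\in\cH$. Since $\prod_i|\theta_i|\le|\theta|$ and $\|g\|_{|\theta|}=O(|\theta|^{(2r-1)n})$, we get
\begin{equation}\label{eq:upper}
\|g\|_1\le|\theta|\,\|g_1\|_{|\theta|}=|\theta|^{1-2rn}\|g\|_{|\theta|}=O(|\theta|^{-n}).
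\end{equation}

\emph{Lower bound.} For $0\le j\le r$ we have $\beta g^{(j)}=v_j\psi$, where $v_j=h^{(j)}\beta B_j\in\fo[t]^r$ has bounded size. By Cramer's rule, these $r+1$ rows satisfy a nontrivial relation $\sum_ja_jv_j=0$ in which each nonzero $a_j$ is a minor, up to sign. So the $a_j\in\fo[t]$ have bounded size. By \eqref{eq:liouville}, there is a constant $c_1>1$ with $c_1^{-1}\le\|a_j\|_1\le c_1$ whenever $a_j\ne0$.

We have $\sum_ja_jg^{(j)}=0$. Two nonzero terms of this sum have the same norm, say
\[
\|a_i\|_1\|g\|_1^{q^i}=\|a_j\|_1\|g\|_1^{q^j}\qquad(i<j).
\]
Hence $\|g\|_1\ge c_1^{-2}$. This contradicts \eqref{eq:upper} for large $n$.
\end{proof}

\subsection{Proof of part (1)}
Since $\Lie E$ has finite dimension, we may assume that $U$ is finitely generated. Let $u_1,\dots,u_s$ generate it over $\F[t]$. Fix coordinates over $k$, and let $M=k[\tau]^{1\times d}$ be the motive over $k$. Write $D=\partial\phi_t=\theta+N$.

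\emph{Generating functions.} For $u\in U$, consider Anderson's generating function
\[
g_u=\sum_{n\ge0}\exp_E(D^{-n-1}u)\,t^n .
\]
It satisfies $\phi_ag_u=g_{au}$ for $a\in A$, and $g_{tu}=tg_u+\exp_Eu$. We have $|D^{-n}|=O(|\theta|^{-n})$, and $\exp_Ex=x+O(|x|^q)$ near $0$. Therefore
\begin{equation}\label{eq:agf}
g_u^{(1)}\in\cH^d,\qquad g_u-(D-t)^{-1}u\in\cH^d .
\end{equation}

Define
\[
M'=\{m\in M:m(g_u)\in k[t]\text{ for all }u\in U\}.
\]
This is a $k[\tau]$-submodule of $M$ that is stable under $A$. Since $\exp_E(U)\subset E(k)$, it suffices to test the condition on $u_1,\dots,u_s$. Put
\[
\Gamma(m)=(m(g_{u_1}),\dots,m(g_{u_s})),\qquad L=\Gamma(M)+k[t]^s .
\]
The map $\Gamma$ is $k[\tau]$-linear, and $\Gamma(tm)-t\Gamma(m)\in k^s$. So $L$ is a $k[t][\tau]$-module, and $M/M'\cong L/k[t]^s$. Since $k[t]^s\subset\tau L$, we obtain
\begin{equation}\label{eq:quot}
M/(M'+\tau M)\cong L/\tau L .
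\end{equation}
This module is killed by $(t-\theta)^d$. By \eqref{eq:agf}, $\tau L\subset\cH^s$.

\emph{The space $W=k(t)L$ has finite dimension over $k(t)$.} (Compare \cite{Mau24}.) Let $m\in M$. The $(n+1)^2$ elements $t^i\tau^jm$ with $0\le i,j\le n$ have $\tau$-degree $O(n)$. So they lie in a $k$-vector space of dimension $O(n)$, and for large $n$ they are dependent. Thus a nonzero element of $k[t][\tau]$ kills $m$. It follows that the twists $\tau^j\Gamma(m)$, $j\ge0$, span a space of finite dimension modulo $k(t)^s$. Apply this to a $k[\tau]$-basis of $M$. Put $r=\dim W$.

\emph{The module $P=R\cdot\tau L$ is free of rank $r$ over $R$.} Choose a finitely generated $k[t]$-module $L_0\subset L$ that spans $W$ and satisfies $L=\sum_{j\ge0}\tau^jL_0$. Choose $0\ne b\in k[t]$ with $b\,\tau L_0\subset L_0$. Then
\[
b^{(j)}\tau^{j+1}L_0\subset\tau^jL_0 .
\]
Since $b^{(j)}(\theta_i)=b(\theta_{i+j})^{q^j}$, we have $b^{(j)}\in\Sigma$ for all large $j$. So $P$ is finitely generated over the principal ideal domain $R$. It is torsion-free, and it spans $W$ because $L/\tau L$ is torsion. Hence it is free of rank $r$.

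Let $\Psi\in\Mat_{r\times s}(\cH)$ have as rows a basis of $P$ contained in $\tau L$. The rows of $\Psi^{(1)}$ lie in $P$. Since $\Sigma^{(1)}\subset\Sigma$, their $R$-span contains $\tau^2L$, and so it contains $(t-\theta^q)^d\tau L$. As $t-\theta^q\in\Sigma$, these rows are again a basis of $P$. Thus $\Psi^{(1)}=B\Psi$ with $B\in\GL_r(R)$. By Proposition \ref{ABP}, the rows of $\Psi(\theta)$ are independent over $k$.

\emph{An element $f\in L$ lies in $\tau L$ if and only if it is regular at $\theta$.} Elements of $\tau L$ are regular there. Conversely, let $f$ be regular at $\theta$, and write $f=h\Psi$ with $h\in k(t)^r$. If $h$ had a pole at $\theta$, its leading coefficient would give a relation among the rows of $\Psi(\theta)$. So a polynomial prime to $t-\theta$ multiplies $f$ into $\tau L$. Since $(t-\theta)^d$ does too, $f\in\tau L$.

\emph{The submodule.} By \eqref{eq:agf}, the polar part of $m(g_u)$ at $\theta$ is
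\[
-\sum_{l=0}^{d-1}\frac{\partial m(N^lu)}{(t-\theta)^{l+1}} .
\]
The vectors $N^lu_j$ have the same $C$-span as $U$. So $\Gamma(m)$ is regular at $\theta$ if and only if $\partial m(U)=0$. With \eqref{eq:quot}, this gives
\begin{equation}\label{eq:key}
M'+\tau M=\{m\in M:\partial m(U)=0\}.
\end{equation}

Choose coordinates in which $M'$ has the form \eqref{eq:normal}. The operator $\tau$ is injective on $M/M'$, because $f^{(1)}\in k[t]$ implies $f\in k[t]$. So each $p_i$ has nonzero constant term: if $p_i=\tau p'$, then $\tau$ would kill the nonzero class of $p'x_i$.

The common kernel of $M'$ is $A$-stable. It equals $\prod_{i\le e}\ker p_i\times\mathbb G_a^{d-e}$, where each $\ker p_i$ is finite \'etale. Its identity component $H_U=\{x_1=\dots=x_e=0\}$ is therefore an Anderson submodule. The $k$-rational linear forms that vanish on $\Lie H_U$ are those in $\partial M'$. By \eqref{eq:key}, these are exactly the $k$-rational forms that vanish on $U$. This proves (1).

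\subsection{Proof of part (2)}
Put $U_n=\Lambda_E\cap(\Lie E)[\fj^n]$ and $E_n=H_{U_n}$. The construction of $H_U$ preserves inclusions, so $E_n\subset E_{n+1}$. The subspace $(\Lie E)[\fj^n]$ is defined over $k$, because the elements $a-\ell(a)$ generate $\fj$. By (1),
\[
U_n\subset\Lie E_n\subset(\Lie E)[\fj^n].
\]
Hence $\Lambda_{E_n}=\Lambda_E\cap\Lie E_n=U_n$. Theorem \ref{A}, together with the residue theorem for $E_n$, gives $\fsf(E_n)=\Fil_n\fsf(E)$. If $E$ is simple, each $E_n$ is $0$ or $E$, so there is at most one jump. \qed

\section{Proof of Theorem \ref{D}}

Put $\Lambda_n=\Omega\otimes_AP_n$ and $\Lambda=\Lambda_d$. Let $V=A_C/\fj^d$. Its only $A_C$-submodules are the $V_n=V[\fj^n]$. Each quotient $V_n/V_{n-1}\cong C$, for $1\le n\le d$, has infinite dimension over $K_\infty$.

Choose a $K$-basis $b_1,\dots,b_r$ of $K\otimes_A\Lambda$ adapted to the filtration. The \emph{level} of $i$ is the least $n$ with $b_i\in K\otimes_A\Lambda_n$. For the indices $i$ of level $n$, choose vectors $v_i\in V_n$ that are $K_\infty$-independent modulo $V_{n-1}$. Then:
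\begin{enumerate}
\item[(i)] $v_1,\dots,v_r$ are independent over $K_\infty$;
\item[(ii)] for each $n$, the $v_i$ of level $n$ lie in $V_n$ and are $K$-independent modulo $V_{n-1}$.
\end{enumerate}
Embed $\Lambda$ in $V$ by $b_i\mapsto v_i$. By (i) and Lemma \ref{lattice}(b), it is discrete. By (ii), and because $\Lambda/\Lambda_n$ is torsion-free, $\Lambda\cap V_n=\Lambda_n$. Since $\Lambda\not\subset V_{d-1}$, it spans $V$. Theorem \ref{B} gives a uniformizable abelian $E$ with $(\Lie E,\Lambda_E)=(V,\Lambda)$. Theorem \ref{A} gives $\Fil_\bullet\fsf(E)\cong P_\bullet$.

If $d=1$, then $E$ is simple. Suppose that $d\ge2$ and that the indices $r-1$ and $r$ both have level $d$. Choose $\alpha\in K_\infty\setminus K$, and choose $v\in V_1$ outside the $K_\infty$-span of the $v_i$. Replace $v_r$ by $\alpha v_{r-1}+v$. Property (i) still holds by the choice of $v$, and (ii) still holds because $\alpha\notin K$. So we again obtain a module $E$ with the required filtration.

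Suppose that this $E$ has an Anderson submodule $H$ of dimension $n$, with $0<n<d$. Then $\Lie H=V_n$. By \S\ref{subgroups}, the module $\Lambda/\Lambda_n$ lies in $\Lambda_{E/H}$, so it is discrete in $V/V_n$. But $b_r-\alpha b_{r-1}$ is a nonzero element of $K_\infty\otimes_A(\Lambda/\Lambda_n)$, and its image in $V/V_n$ is the class of $v$, which is zero. This contradicts Lemma \ref{lattice}(b). Hence $E$ is simple. \qed

\end{document}
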